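# Provably Optimal Quantum State Tomography with Noisy Gates, from Two Qubits to Many

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entangling gates make quantum state tomography (QST) more efficient, but their errors destroy information. Ivanova-Rohling, Rohling and Burkard studied this trade-off for two qubits by a numerical search over sets of five measurements. We solve the two-qubit problem exactly for their four gate and noise models, at every noise level and with any number of measurements. We then treat $n$ qubits measured through circuits of arbitrary depth in which every two-qubit gate depolarizes its qubits with probability $1-q$. The number of copies needed for trace-norm error $\epsilon$ is $\Theta(b^n/\epsilon^2)$, where
$$b=\frac{\big(3\sqrt2+\sqrt{3q^2-1}\big)^2}{3q^2+1}\quad\text{for } q^2>\tfrac{11}{27},\qquad b=10\quad\text{otherwise}.$$
For the mean squared error we also find the exact asymptotic prefactor. For every $q<1$, one layer of Bell measurements on randomly paired qubits, with an explicit fraction left unpaired, is asymptotically optimal. For every $n\ge2$, entangling gates reduce this error exactly when their average fidelity exceeds $(3+\sqrt{33})/12\approx0.729$.

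## 1 Introduction

### 1.1 Background

Quantum processors have to be characterized with the same imperfect operations that they use for computing. For QST this raises the question of how much entanglement a measurement should contain.

Two limits are well understood. With perfect gates, mutually unbiased bases (MUBs) form an optimal minimal measurement set, or quorum [1]. An $n$-qubit state can then be learned to trace-norm error $\epsilon$ from $\Theta(8^n/\epsilon^2)$ individually measured copies, and adaptivity does not improve this rate [2]. Without entangling gates, Pauli bases need $O(10^n/\epsilon^2)$ copies [3]. Acharya *et al.* proved a lower bound $\Omega(10^n/(\sqrt n\,\epsilon^2))$ for all adaptive single-qubit measurements [4]. Cho and Kim reached the rate $8^n$ with ideal circuits of logarithmic depth [5].

Ivanova-Rohling, Rohling and Burkard [6] included gate noise in the quality measure of Ref. [1] and optimized two-qubit quorums numerically. Their best quorums contain three product bases and two partially entangled bases. For depolarizing noise they found the best gate parameters within this family analytically.

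Related work mostly concerns particular measurement ensembles. Ippoliti introduced classical shadows based on Bell and partially entangled measurements on prescribed pairs [7]. Rozon, Bao and Agarwal found noise thresholds for shadows generated by random brickwork circuits [8]. Ref. [9] compares local and global designs for processors joined by noisy links, and Ref. [10] optimizes ideal block measurements for shadow tomography. We are not aware of an earlier bound for full QST that is tight over all noisy measurement circuits.

### 1.2 A framework for provably optimal tomography in noisy systems

Let $d=2^n$. For a Pauli string $P$, write $O(P)=\mathrm{Tr}(OP)$, and let $|P|$ be the size of its support. The unknown state is
$$\rho=\frac{\mathbb 1+X}{d},\qquad X=\sum_{P\ne\mathbb 1}\rho(P)P .$$

As in Ref. [6], a *setting* is a circuit with known noise, followed by ideal readout in the standard basis. Single-qubit gates are perfect, and there are no ancillas. A *scheme* measures $N$ copies one at a time. It may choose settings randomly and adaptively, and it may use any estimator $\hat\rho$. We define the loss and the optimal risk by
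$$\ell=d\,\|\hat\rho-\rho\|_2^2=\sum_{P\ne\mathbb 1}\big(\hat\rho(P)-\rho(P)\big)^2,\qquad R_n=\lim_{N\to\infty}N\inf_{\rm schemes}\ \sup_\rho\ \mathbb E\,\ell .\tag{1}$$

For a setting with POVM $\{E_k\}$, put $\pi_k=\mathrm{Tr}E_k/d$ and call $\sigma_k=E_k/\mathrm{Tr}E_k$ its *outcome states*. Its Fisher matrix at $\rho=\mathbb 1/d$ is
$$F_{PP'}=\sum_k\pi_k\,\sigma_k(P)\sigma_k(P'),\qquad P,P'\neq\mathbb 1 .\tag{2}$$
Choosing settings at random averages $F$.

For two qubits we also consider the quality measure
$$\mathcal Q_F=\tfrac1{32}\sqrt{\det(5F)} .$$
For five equally used bases with depolarizing factors $q_j$, it equals $\mathcal Q\prod_jq_j^3$, where $\mathcal Q$ is the volume of Ref. [1]. Ref. [6] uses $\mathcal Q_N=\mathcal Q\prod_jq_j^{s}$ with $s=2.39$ and $q_j=e^{-\zeta t_j}$, where $t_j$ is the entangling time. Hence $\mathcal Q_N$ at noise level $\zeta$ is exactly $\mathcal Q_F$ at noise level $s\zeta/3$.

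The results are stated in Sec. 2 and proved in Sec. 3. All quoted decimals for our results are evaluations of the formulas given.

### 1.3 Summary of contributions

First, we determine $R_2$ and the maximum of $\mathcal Q_F$ for all four models of Ref. [6]. The optimal schemes are explicit. At every nonzero noise level they achieve a strictly larger $\mathcal Q_F$ than the optimized quorums of that work.

Secondly, for gates with a fixed error we determine $R_n$ up to a factor $1+o(1)$, and we find the exact threshold for the usefulness of entangling gates. The main tool is a sharp inequality for the weight enumerators of noisy circuits of any depth and geometry.

Finally, we obtain the copy complexity in trace norm up to a constant. Both endpoints improve on earlier work. For single-qubit measurements we remove the factor $\sqrt n$ of Ref. [4]. For perfect gates, one layer of CNOT gates between arbitrary pairs already gives the rate $8^n$.

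## 2 Results

### 2.1 Quantum state tomography and weight enumerators

The Shor–Laflamme enumerator [11] of a state is $A_w(\sigma)=\sum_{|P|=w}\sigma(P)^2$. For a setting we put $A_w=\sum_k\pi_kA_w(\sigma_k)$. Thus $A_0=1$, and $A_w=\sum_{|P|=w}F_{PP}$ for $w\geq1$. There are $D_w=3^w\binom nw$ strings of weight $w$.

In every model below, the allowed settings are closed under qubit permutations and initial single-qubit Clifford gates. We *symmetrize* a setting by applying these operations uniformly at random. Let $\mathcal A$ be the closed convex hull of the enumerators of the allowed settings.

**Result 1.** *The optimal risk is*
$$R_n=\min_{A\in\mathcal A}\ \sum_{w=1}^n\frac{D_w^2}{A_w}.\tag{3}$$
*A symmetrized mixture of settings with enumerator $A$ achieves $N\,\mathbb E\ell\le\sum_{w\geq 1}D_w^2/A_w$ for all $N$ and $\rho$.*

This reduction combines standard tools, namely linear estimation [12,13] and the van Trees inequality [14]. The work lies in bounding $\mathcal A$. Suppose that for some $z=y^2$ with $y\ge1$, every setting obeys
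$$\sum_{w=0}^nz^wA_w\le(1+z)^n .\tag{4}$$
Settings without entangling gates satisfy (4) with equality. The Cauchy–Schwarz inequality then gives
$$R_n\ge L_n(z):=\frac{\big((1+3y)^n-1\big)^2}{(1+z)^n-1}.\tag{5}$$
Equality holds if some $A\in\mathcal A$ saturates (4) and has $A_w\propto D_wy^{-w}$ for $w\ge1$.

### 2.2 Two qubits with noisy entangling gates

#### 2.2.1 Gates and noise

We use the models of Ref. [6]. A setting consists of local gates, an entangling gate, and further local gates.

- For the **Ising** interaction the entangling gate is $\exp(-i\sum_j\beta_j\,\sigma_j\otimes\sigma_j)$, where $j=x,y,z$. It takes time $t=\sum_j|\beta_j|$.
- For the **Heisenberg** interaction it is $\mathrm{diag}(e^{i\pi\alpha_0},\dots,e^{i\pi\alpha_3})$ in the Bell basis $\Psi_+,\Phi_+,\Phi_-,\Psi_-$, with $\alpha_0=0$ and $\alpha_j\ge0$. It takes time $t=\pi\sum_j\alpha_j$.

Depolarizing noise multiplies the traceless part of the state by $q=e^{-\zeta t}$. Over- and under-rotation instead damps the coherences between Bell states. In the Ising case, a coherence with phase $2(\beta_j\pm\beta_k)$ is damped by $e^{-2r(|\beta_j|+|\beta_k|)}$. In the Heisenberg case, one with phase $\pi(\alpha_j-\alpha_k)$ is damped by $e^{-r\pi(\alpha_j+\alpha_k)}$.

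#### 2.2.2 Analytical expression for the optimum

One function governs all four models. For $\kappa>0$ let
$$\mu=\min_{\vartheta>0}\frac{e^{\kappa\vartheta}-1}{\sin^2\vartheta},\tag{6}$$
and let $\theta$ be a minimizer. The table defines $\kappa$, a number $z_*$, and one entangling gate for each model. Gate parameters that are not listed vanish, and $z_*=\infty$ if its denominator is not positive.

| Model | $\kappa$ | $z_*$ | Gate | $z_*=9$ at |
|---|---|---|---|---|
| Ising, depolarizing | $\zeta$ | $\frac{2+2\mu}{2-\mu}$ | $\beta_x=\theta/2$ | $\zeta\approx0.71$ |
| Heisenberg, depolarizing | $2\zeta$ | $\frac{1+2\mu}{1-\mu}$ | $\alpha_3=\theta/\pi$ | $\zeta\approx0.21$ |
| Ising, over/under-rotation | $2r$ | $1+\mu$ | $\beta_x=\theta/2$ | $r\approx1.06$ |
| Heisenberg, over/under-rotation | $2r$ | $1+\mu$ | $\alpha_1=\alpha_3=\theta/\pi$ | $r\approx1.06$ |

**Result 2.** *In each model and at every nonzero noise level,*
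$$R_2=\frac{9(2+3\sqrt z)^2}{2+z}\qquad\text{with } z=\min(z_*,9),\tag{7}$$
$$\max\mathcal Q_F=\frac1{32}\Big(\frac{2+z}3\Big)^{15/2}z^{-9/2}\qquad\text{with } z=\min(z_*,3).\tag{8}$$
*Each optimum is attained by applying random single-qubit Clifford gates, then the listed gate with the probability given in Sec. 3.2, and then reading out. The nine Pauli bases minimize the risk if and only if $z_*\ge9$. No five-setting quorum that contains a setting without entangling gates attains* (8), *however the runs are allocated.*

#### 2.2.3 Comparison with optimized quorums

The last statement covers the optimized quorums of Ref. [6]. At weak noise, $\theta$ tends to the root $1.166$ of $\tan\theta=2\theta$, and $\mu\approx1.380\,\kappa$. The optimal gate therefore stays only partially entangling as the noise vanishes.

Consider the depolarizing Ising model in the normalization of Ref. [6]. To first order in $\zeta$, Eq. (8) gives $\ln(32\mathcal Q_N)=-1.380\,s\zeta$. The standard MUBs and the quorums of Ref. [6] both give $-\frac\pi2s\zeta$. For the Heisenberg interaction both coefficients are four times larger. Our gain over MUBs is thus of first order in the noise, while that of the optimized quorums is of second order.

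Under depolarizing noise, equally used standard MUBs have $\mathrm{Tr}F^{-1}=45+30/q^2$. This reaches the Pauli value $99$ at $\zeta\approx0.37$ for the Ising and $\zeta\approx0.094$ for the Heisenberg interaction. By the table, entangling gates remain useful up to about twice these noise levels.

### 2.3 Many qubits with noisy entangling gates

For $n$ qubits we give every two-qubit gate the same error, as is appropriate for a fixed native gate. Any unitary may act on any pair $e$, and it is followed by
$$\rho\mapsto q\rho+(1-q)\,\tfrac{\mathbb 1_e}4\otimes\mathrm{Tr}_e\,\rho ,\qquad 0\le q\le 1 .\tag{9}$$
The average gate fidelity is $(1+3q)/4$. The depth is unrestricted. Each qubit is read out once and is not reused, and gates may depend on earlier readouts. Set
$$z=\begin{cases}2/(3q^2-1),&q^2>11/27,\\ 9,&q^2\le 11/27,\end{cases}\qquad y=\sqrt z,\qquad b=\frac{(1+3y)^2}{1+z}.\tag{10}$$
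This $b$ equals the expression in the abstract.

Call a qubit *simple* if it takes part in no two-qubit gate, or if it and one partner share a single gate and take part in no other.

**Result 3.** *Every outcome state $\sigma$ satisfies $\sum_wz^wA_w(\sigma)\le(1+z)^n$. If $q<1$, there is a $\gamma=\gamma(q)>0$ such that the $n'$ qubits that are not simple contribute a factor of at most $(1+z)^{n'}e^{-\gamma n'}$ to this sum.*

For $q^2>11/27$ define
$$a=\frac z{1+z},\qquad c=1-(1-a)^2,\qquad p=\frac{3y}{1+3y},\qquad x=\frac{p-a}{c-a}=\frac{(3-y)(1+z)}{y(1+3y)} .$$
Then $0<x\le1$, with $x=1$ only for $q=1$. Also define
$$v=(1-x)a(1-a)+2xc(1-c),\qquad \nu=\frac{v}{p(1-p)},\qquad C=\frac{\nu}{\sqrt{2\nu-1}}.\tag{11}$$

The **pairing scheme** treats each copy as follows.

1. With probability $1-1/n$, set $k=\lfloor x(n-1)/2\rfloor$. Otherwise draw $k$ uniformly from $\{0,\dots,\lfloor n/2\rfloor\}$.
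2. Apply independent random single-qubit Clifford gates.
3. Measure $k$ uniformly random disjoint pairs in the Bell basis, using one CNOT each. Read out the other qubits directly.

**Result 4.**

(a) *For all $n$ and $q$, $R_n\ge L_n(z)$. For $n\ge2$, the Pauli value $10^n-1$ is optimal if and only if $q^2\le11/27$.*

(b) *For fixed $q$ with $11/27<q^2<1$,*
$$R_n=\big(C+o(1)\big)\,b^n\qquad(n\to\infty),\tag{12}$$
*and the pairing scheme attains this. Here $1<C\le2/\sqrt3$.*

(c) *For $q=1$, the pairing scheme has risk $(2/\sqrt3+o(1))\,8^n$.*

(d) *For fixed $q<1$, a complete set of equally used MUBs has risk at least $e^{\Omega(n)}R_n$, whichever unitary circuits implement it.*

For example, a gate fidelity of $0.98$ gives $b\approx8.16$ and $x\approx0.95$. By comparison, two-qubit MUBs applied independently to fixed pairs have $\mathrm{Tr}F^{-1}=76^{n/2}-1$, a base of about $8.72$ even with perfect gates.

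### 2.4 Number of copies for reconstruction in trace norm

**Result 5.** *There is a universal $\epsilon_0>0$ with the following property. For fixed $q$ and $\epsilon\le\epsilon_0$, achieving $\|\hat\rho-\rho\|_1\le\epsilon$ with probability $2/3$ for every $\rho$ takes*
$$N=\Theta(b^n/\epsilon^2)$$
*copies. The constant in the lower bound is universal. The lower bound with $b=10$ also holds for arbitrary adaptive, fully separable measurements.*

### 2.5 Discussion of Results

The risk is dominated by Pauli strings of weight close to $pn$. Pairing a fraction $x$ of the qubits directs the measurement towards these strings, and randomizing the pairs spreads the information evenly among them. By Result 3, further gates lose more than they gain.

With perfect gates, MUBs attain $L_n(1)\sim8^n$, so they beat the pairing scheme by the factor $2/\sqrt3$. Any fixed gate error turns this small advantage into an exponential disadvantage. Ref. [6] observed that MUBs are nearly optimal for two qubits at realistic noise levels. This does not persist for large $n$.

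## 3 Methods

### 3.1 Reduction to enumerators (Result 1)

**Upper bound.** After symmetrization, averaging over Pauli conjugations removes the off-diagonal entries of $F$. It also gives $\sum_k\pi_k\sigma_k(P)^2\sigma_k(P')=0$ for $P'\ne\mathbb 1$. The remaining symmetries give $F_{PP}=A_{|P|}/D_{|P|}$.

Outcome $k$ has probability $\pi_k(1+\mathrm{Tr}\,\sigma_kX)$. The estimate $\sigma_k(P)/F_{PP}$ therefore has mean $\rho(P)$ and second moment $1/F_{PP}$. Averaging over $N$ runs yields
$$N\,\mathbb E\ell=\sum_{w\ge1}\frac{D_w^2}{A_w}-\sum_{P\ne\mathbb 1}\rho(P)^2 .$$
Projecting the estimate onto the set of states cannot increase $\ell$.

**Lower bound.** Fisher information is an established route to lower bounds for adaptive tomography [15,16]. Let $\varpi$ be a prior density for the coefficients $\rho(P)$, supported in $\|X\|\le\delta<1$, with $\sqrt\varpi$ Lipschitz. Put $J_P=4\int(\partial_P\sqrt\varpi)^2$. The van Trees inequality [14] says that the Bayes mean squared error for $\rho(P)$ is at least $1/(I_P+J_P)$. Here $I_P$ is the prior average of the Fisher information of the whole record about $\rho(P)$.

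On the support of $\varpi$, outcome probabilities are at least $(1-\delta)\pi_k$. Conditional on the past, one run thus contributes at most $F_{PP}/(1-\delta)$. Conditional scores have mean zero, so these contributions add. Hence
$$\mathbb E\ell\ge\sum_{P\ne\mathbb 1}\frac1{N\bar F_{PP}/(1-\delta)+J_P},\tag{13}$$
where $\bar F$ is an average of the matrices (2) of the settings used. Its enumerator $\bar A$ lies in $\mathcal A$.

Let $J=\max_PJ_P$. Cauchy–Schwarz within each weight class gives
$$N\,\mathbb E\ell\ge\sum_{w\ge1}\frac{D_w^2}{\bar A_w/(1-\delta)+D_wJ/N}.$$
Let $N\to\infty$, using compactness of $\mathcal A$, and then let $\delta\to0$. This proves (3). The same argument shows that a fixed mixture of settings has risk at least $\sum_{w\ge1}D_w^2/A_w$, whatever the estimator.

### 3.2 Two qubits (Result 2)

#### 3.2.1 The bound on all settings

We prove (4), which reads $A_1+zA_2\le2+z$, for $1\le z\le z_*$.

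For $O=\sum_Po_PP$, write $[O]=\sum_Pz^{|P|}o_P^2$. The local gates acting first leave this quantity unchanged. The local gates acting last select two observables $M=\mathbf m\cdot\boldsymbol\sigma$ and $M'=\mathbf m'\cdot\boldsymbol\sigma$, with unit vectors $\mathbf m,\mathbf m'$. Let $\Lambda$ be the noisy entangling gate. Averaging over the four outcomes in (2) gives
$$A_1+zA_2=[\Lambda^\dagger(M\otimes\mathbb 1)]+[\Lambda^\dagger(\mathbb 1\otimes M')]+[\Lambda^\dagger(M\otimes M')].\tag{14}$$

For each cyclic triple of axes $(i,j,k)$ and each sign, the operators
$$\sigma_i\otimes\mathbb 1\pm\mathbb 1\otimes\sigma_i,\qquad \sigma_j\otimes\sigma_k\pm\sigma_k\otimes\sigma_j$$
span the Hermitian coherences between two Bell states. The two signs belong to complementary pairs of Bell states. These twelve operators are mutually orthogonal. The map $\Lambda^\dagger$ rotates each of the six planes through the corresponding phase difference, of absolute value $\vartheta_i^\pm$, and shrinks it by the damping factor $g_i^\pm$. Therefore
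$$[\Lambda^\dagger(M\otimes\mathbb 1)]=\sum_im_i^2\cdot\frac12\sum_\pm(g_i^\pm)^2\big(1+(z-1)\sin^2\vartheta_i^\pm\big),\tag{15}$$
and likewise for $M'$. By (6), $e^{\kappa\vartheta}\ge1+\mu\sin^2\vartheta$ for all $\vartheta\ge0$.

*Over- and under-rotation.* Here $(g_i^\pm)^2\le e^{-2r\vartheta_i^\pm}$. Since $z-1\le\mu$, the first two terms of (14) are at most $1$ each. The third is at most $z$.

*Depolarizing noise.* Let $S=\max_i\frac12(\sin^2\vartheta_i^++\sin^2\vartheta_i^-)$. Equations (14) and (15) give
$$A_1+zA_2\le q^2\big(2+z+2(z-1)S\big).$$
For the Ising interaction, $\vartheta_i^\pm\le2t$, so $q^{-2}\ge1+\mu S$. The claim follows because $z\le z_*$ means $2(z-1)\le\mu(2+z)$.

For the Heisenberg interaction, $\vartheta_i^++\vartheta_i^-\le t$. Hence $q^{-2}\ge\prod_\pm(1+\mu\sin^2\vartheta_i^\pm)$ for each $i$, and $q^{-2}\ge1+2\mu S$. The claim follows because $z\le z_*$ now means $z-1\le\mu(2+z)$.

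Equation (5) gives the lower bound in (7). Hadamard's inequality and the inequality of arithmetic and geometric means give
$$\det F\le\Big(\frac{A_1}6\Big)^6\Big(\frac{A_2}9\Big)^9\le z^{-9}\Big(\frac{2+z}{15}\Big)^{15},\tag{16}$$
which is the upper bound in (8).

#### 3.2.2 Attaining the bound

A symmetrized mixture on the line $A_1+zA_2=2+z$ attains (7) if $A_1/A_2=2y/3$. It attains (8) if $A_1/A_2=2z/3$. Pauli bases have $(A_1,A_2)=(2,1)$. This settles (7) for $z_*\ge9$ and (8) for $z_*\ge3$, with the gate never applied.

Now let $z=z_*<9$, and put $u=\mu\sin^2\theta=e^{\kappa\theta}-1$. The listed gate followed by standard readout has
$$(A_1^{\rm e},A_2^{\rm e})=\frac1{1+u}\times\begin{cases}(2\cos^2\theta,\ 1+2\sin^2\theta),&\text{Ising, depolarizing},\\ (1+\cos^2\theta,\ 1+\sin^2\theta),&\text{Heisenberg, depolarizing},\\ (2\cos^2\theta,\ 1+u+2\sin^2\theta),&\text{over/under-rotation}.\end{cases}$$
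Each of these points lies on the line. Both target ratios lie in $[2y/3,2]$, so it suffices to prove $A_1^{\rm e}/A_2^{\rm e}\le2y/3$. The gate is then applied with probability
$$\frac{2-A_1^*}{2-A_1^{\rm e}},\qquad A_1^*=\frac{2(2+z)}{2+3y}\ \text{ for (7)},\qquad A_1^*=\frac{2(2+z)}5\ \text{ for (8)}.$$

The function in (6) has positive derivative at $\pi/2$ and exceeds its value there for all larger arguments. Hence $\theta\in(0,\pi/2)$. Stationarity gives
$$2\theta\cot\theta=\frac{(1+u)\ln(1+u)}u\le1+\frac u2 .$$
The function $\theta\cot\theta$ decreases. At $\sin^2\theta=\frac12,\frac23,\frac45$ it exceeds $\frac34,\frac23,\frac{11}{20}$, respectively. Consequently
$$\sin^2\theta<\tfrac12\Rightarrow u>1,\ \mu>2;\qquad \sin^2\theta<\tfrac23\Rightarrow\mu>1;\qquad \sin^2\theta<\tfrac45\Rightarrow\mu>\tfrac14 .$$

- *Ising, depolarizing.* From $z<9$ we get $\mu<16/11$. So $\sin^2\theta\ge\frac12$, and the ratio is at most $\frac12$.
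- *Heisenberg, depolarizing.* Here $\mu<8/11$. So $\sin^2\theta\ge\frac23$, and the ratio is at most $\frac45$. If $\sin^2\theta\ge\frac45$, the ratio is at most $\frac23$. Otherwise $\mu>\frac14$, so $z>2$ and $2y/3>\frac45$.
- *Over- and under-rotation.* If $\sin^2\theta\ge\frac12$, the ratio is at most $\frac12$. Otherwise $u>1$ and $z>3$, so the ratio is below $1<2y/3$.

This proves (7) and (8). The value (7) is below $99$ exactly when $z<9$. The last column of the table follows from $\kappa=\max_\vartheta\vartheta^{-1}\ln(1+\mu\sin^2\vartheta)$ with $\mu=\frac{16}{11},\frac8{11},8$.

#### 3.2.3 Five-setting quorums

Equality in (16) forces $F$ to be diagonal, with entries $\lambda_1$ at weight one and $\lambda_2=\lambda_1/z$ at weight two. For five settings used with frequencies $f_j$, we have $F=VV^{T}$. The fifteen columns of the square matrix $V$ are the coefficient vectors of the three measured observables of each setting, multiplied by $\sqrt{f_j}$. Hence $V^TF^{-1}V=\mathbb 1$.

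A setting without entangling gates has a unit-norm observable of weight one and another of weight two. It would force $\lambda_1=f_j=\lambda_2$, which contradicts $z>1$.

### 3.3 Enumerators of noisy circuits (Result 3)

Put $\eta=(2+z)/(3z)$. Then $q^2\le\eta\le1$ and $\eta z\ge1$. Fixing all readout results $k$ fixes a circuit $\mathcal C$. Since $\mathcal C$ is unital, the outcome state is $\sigma=\mathcal C^\dagger(|k\rangle\langle k|)$.

#### 3.3.1 A propagation rule

For a nonnegative function $W$ on sets of qubits, write $\|O\|_W^2=\sum_PW(\mathrm{supp}\,P)\,O(P)^2$. We must bound $\|\sigma\|_{W_0}^2$ for $W_0(S)=z^{|S|}$. Single-qubit gates preserve all these quantities.

Let $\mathcal G$ be a noisy gate on a pair $e$. Suppose that

- $W'(S)\ge W(S)$ whenever $S$ is disjoint from $e$, and
- $W'(S)\ge\eta W(T)$ whenever $S$ and $T$ both meet $e$ and agree outside $e$.

Then
$$\|\mathcal G^\dagger O\|_W\le\|O\|_{W'} .\tag{17}$$
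To see this, fix the Pauli string outside $e$. The coefficient with the identity on $e$ is unchanged. The other fifteen coefficients are transformed by $q$ times an orthogonal matrix.

#### 3.3.2 Early and late gates

Scan the two-qubit gates in the order in which they act on $\rho$. Call a gate *early* if at least one of its qubits has met no previous two-qubit gate, and neither has met a previous late gate. Otherwise call it *late*.

No late gate precedes an early gate on a common qubit, so all early gates can be performed first. They form a forest. We call its components *clusters*, including the isolated qubits. Let $K$ be the set of qubits that meet a late gate.

**Early gates.** Let $u_l=z^l\eta^{l-1}$, so that $1\le u_1\le u_2\le\cdots$. Each early gate attaches one untouched qubit to a current cluster of some size $l$. Since $\eta u_lu_1=u_{l+1}\ge u_l$, repeated use of (17) gives
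$$\|\sigma\|_{W_0}\le\|\tau\otimes\psi\|_{W_1},\qquad W_1(S)=\prod_{\text{clusters }\Gamma\text{ meeting }S}u_{|\Gamma|}.$$
Here $\psi$ is a pure product state outside $K$. The state $\tau$ is the image of a pure product state on $K$ under the adjoint of the late part of the circuit.

**Qubits outside $K$.** For a pure product state, the squared coefficients with any given support sum to $1$. Summing over supports outside $K$ gives $\|\tau\otimes\psi\|_{W_1}=\|\tau\|_{W_2}$, where $W_2(S)=\prod_\Gamma\phi_\Gamma(S\cap\Gamma)$. If $\Gamma$ has $l$ qubits, $m$ of them outside $K$, then
$$\phi_\Gamma(\emptyset)=1+(2^m-1)u_l,\qquad \phi_\Gamma(T)=2^mu_l\quad(T\ne\emptyset).$$

**Late gates.** Give a qubit $i\in K$ the charge $\xi_i=\eta^{-1}$ if it is a cluster by itself, and $\xi_i=\eta^{-1/2}$ otherwise. Let $\Xi(S)=\prod_{i\in S}\xi_i$. Pass through the late gates in order, resetting the charges of both qubits to $1$ at each gate.

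When a one-qubit cluster meets its first late gate, its partner must already have met a late gate, since the gate would otherwise be early. The partner's charge is then $1$. So at every late gate the product of the two current charges is at most $\eta^{-1}$, and (17) applies. At the end all charges equal $1$, and therefore $\|\tau\|_\Xi^2\le2^{|K|}$.

Combining the three steps gives
$$\|\sigma\|_{W_0}^2\le\prod_\Gamma B_\Gamma,\qquad B_\Gamma=2^{l-m}\max_{T\subseteq\Gamma\cap K}\frac{\phi_\Gamma(T)}{\Xi(T)}.\tag{18}$$

#### 3.3.3 The contribution of one cluster

A one-qubit cluster outside $K$ has $B_\Gamma=1+z$. One inside $K$ has $B_\Gamma=2\eta z=(4+2z)/3\le1+z$.

For $l\ge2$, the empty set contributes $2^{l-m}+(2^l-2^{l-m})u_l\le1+(2^l-1)u_l$. A nonempty set contributes at most $2^lu_l\eta^{1/2}$. Put $h=1/\eta\in[1,3)$. Then $1+z=(3+h)/(3-h)$ and $u_l=h\,(2/(3-h))^l$. Hence
$$\frac{B_\Gamma}{(1+z)^l}\le\max\left\{\frac{(3-h)^l+(4^l-2^l)h}{(3+h)^l},\ \ h^{1/2}\Big(\frac4{3+h}\Big)^l\right\}.\tag{19}$$

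The polynomial $(3+h)^l-(3-h)^l$ is odd in $h$, has nonnegative coefficients, and equals $4^l-2^l$ at $h=1$. It is therefore at least $(4^l-2^l)h$, so the first entry is at most $1$. The second entry is at most $1$ because $(3+h)/4\ge h^{1/4}$. This proves the first claim of Result 3.

Now let $q<1$, so that $z>1$ and $h>1$. The second entry of (19) is strictly below $1$, and so is the first when $l\ge3$. The estimate for the empty set is strict when $m<l$. The estimate for a one-qubit cluster in $K$ is also strict.

Thus $B_\Gamma<(1+z)^l$ unless $\Gamma$ consists of simple qubits. The ratio $B_\Gamma/(1+z)^l$ depends only on $(l,m)$, and (19) bounds it by $h\,(4/(3+h))^l$, which decays exponentially. It is therefore at most $e^{-\gamma l}$ for all such clusters, with a single $\gamma>0$. The simple qubits factor out of $\sigma$, and applying (18) to the others completes the proof.

### 3.4 Risk for many qubits (Result 4)

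Define
$$H(w)=\frac{D_wy^w}{(1+3y)^n},\qquad G(w)=\frac{z^wA_w}{(1+z)^n}.$$
Then $H$ is the binomial law $\mathrm{Bin}(n,p)$ with $p=3y/(1+3y)$. By Result 3, $G$ has total mass at most $1$. Moreover,
$$\sum_{w\ge1}\frac{D_w^2}{A_w}=b^n\sum_{w\ge1}\frac{H(w)^2}{G(w)}.\tag{20}$$

#### 3.4.1 The threshold

Result 3 and (5) give $R_n\ge L_n(z)$. Pauli bases have $A_w=\binom nw$ and risk $10^n-1=L_n(9)$. They are therefore optimal for $q^2\le11/27$.

At the Pauli enumerator, the derivative of the sum in (3) with respect to $A_w$ is $-9^w$. A noisy Bell measurement has $(A_0,A_1,A_2)=(1,0,3q^2)$. Admixing a setting with one Bell pair thus changes the risk at the rate
$$-10^{n-2}\big(1+243q^2-100\big).$$
This is negative for $q^2>11/27$, which proves (a).

#### 3.4.2 The pairing scheme

Let $q^2>11/27$, so that $1+3q^2z^2=(1+z)^2$. For a setting with $k$ Bell pairs, $G$ is then the probability law $G_k$ of $U+2V$, where
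$$U\sim\mathrm{Bin}(n-2k,a),\qquad V\sim\mathrm{Bin}(k,c)$$
are independent. For $k_0=\lfloor x(n-1)/2\rfloor$, the mean is $pn+O(1)$ and the variance is $vn+O(1)$. Since $p=(1-x)a+xc$,
$$p(1-p)=(1-x)a(1-a)+xc(1-c)+x(1-x)(c-a)^2 .$$
Together with $(c-a)^2<c(1-c)$, this gives $1<\nu\le2$, with $\nu=2$ at $q=1$.

**Central weights.** Let $\varphi_t$ be the centered Gaussian density of variance $t$. The de Moivre–Laplace theorem approximates binomial probabilities by the Gaussian density with relative error $o(1)$, uniformly for deviations $O(n^{3/5})$. Uniformly for $|w-pn|\le n^{3/5}$, we obtain
$$H(w)=(1+o(1))\,\varphi_{p(1-p)n}(w-pn),\qquad G_{k_0}(w)\ge(1-o(1))\,\varphi_{vn}(w-pn).\tag{21}$$

To verify the second estimate for $x<1$, restrict $\sum_j\Pr(V=j)\Pr(U=w-2j)$ to $|j-k_0c|\le n^{3/5}$ and approximate both factors. Up to a factor $1+o(1)$, their product is $\varphi_{vn}(w-pn)$ times a Gaussian density in $j$. That density has variance $\Theta(n)$ and is centered within $\frac12n^{3/5}+O(1)$ of $k_0c$, so it sums to $1-o(1)$.

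For $x=1$ we have $a=\frac12$ and $n-2k_0\in\{1,2\}$. Then $U$ is bounded and has either parity with probability $\frac12$, and it suffices to approximate $V$.

The scheme has $G\ge(1-1/n)G_{k_0}$. By (21) and a Riemann sum, the central weights contribute at most
$$\int\frac{\varphi_{p(1-p)}(t)^2}{\varphi_v(t)}\,dt+o(1)=C+o(1)$$
to the last sum in (20).

**Other weights.** We show that for every $w$ some $k$ satisfies $G_k(w)\ge n^{-O(1)}H(w)$. Recall that $a<p\le c$.

- If $w\le an$, then $G_0(w)\ge H(w)$, because $t^w(1-t)^{n-w}$ decreases for $t\ge w/n$.
- If $an\le w\le cn$, choose $k\le(n-1)/2$ such that $G_k$ has mean $w+O(1)$. Then $w=i+2j$ for admissible values $i,j$ within $O(1)$ of the means of $U,V$. Indeed, one can round the means and correct the total with steps $\pm(1,0)$ and $\pm(-1,1)$. Each of the two values has probability $\Omega(n^{-1/2})$.
- If $w\ge cn$, take $k=\lfloor(n-1)/2\rfloor$ and write $w=i+2j$ with admissible $i,j$. Then $j/k=w/n+O(1/n)$. With $\mathrm{KL}$ the binary relative entropy, the standard binomial bounds give $G_k(w)\ge n^{-O(1)}e^{-n\,\mathrm{KL}(w/n\|c)/2}$ and $H(w)\le e^{-n\,\mathrm{KL}(w/n\|p)}$. Finally, $\mathrm{KL}(w/n\|c)\le\mathrm{KL}(w/n\|p)$.

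The scheme uses each $k$ with probability at least $n^{-2}$. By Hoeffding's inequality, the weights with $|w-pn|>n^{3/5}$ therefore contribute at most $n^{O(1)}e^{-2n^{1/5}}=o(1)$.

So the risk is at most $(C+o(1))b^n$. For $x=1$ the second estimate in (21) is an asymptotic equality. The settings with random $k$ add at most $1/n$ to $G(w)$, which is negligible for $w-pn=O(\sqrt n)$. This gives equality in (c).

#### 3.4.3 Optimality of the prefactor

Let $11/27<q^2<1$, and put $f(w)=\exp\big[-(\nu-1)(w-pn)^2/(2vn)\big]$. By Cauchy–Schwarz,
$$\sum_{w\ge1}\frac{H^2}G\ge\frac{\big(\sum_{w\ge1}Hf\big)^2}{\sum_wGf^2}.$$
By the central limit theorem, the numerator tends to $\nu/(2\nu-1)$. The denominator is linear in $G$. It therefore suffices to show, for every sequence of outcome states $\sigma$, that
$$\limsup_{n\to\infty}\sum_wG_\sigma(w)f(w)^2\le(2\nu-1)^{-1/2}.\tag{22}$$
We may pass to a subsequence on which the mass of $G_\sigma$ is bounded away from zero.

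The state $\sigma$ is a product of pure single-qubit states, $k$ depolarized pure two-qubit states, and a state of the $n'$ qubits that are not simple. Thus $G_\sigma$ is a convolution. Each pair has enumerator $(1,q^2t,q^2(3-t))$ for some $t\in[0,2]$, and its factor has mass $1-q^2tz(z-1)/(1+z)^2$. The last factor has mass at most $e^{-\gamma n'}$. Hence $n'$ and the sum of the numbers $t$ stay bounded.

After normalization, $G_\sigma$ is the law of a sum of independent, uniformly bounded variables. Its mean and variance differ by $O(1)$ from those of $G_k$. In particular, the mean is $na+2k(c-a)+O(1)$.

Pass to a further subsequence on which $(\text{mean}-pn)/\sqrt n$ has a limit $\Delta\in[-\infty,\infty]$. If $\Delta$ is infinite, Chebyshev's inequality shows that the sum in (22) tends to zero. Otherwise $2k/n\to x$, and the central limit theorem bounds the limit by
$$\int\varphi_v(t-\Delta)\,e^{-(\nu-1)t^2/v}\,dt\le(2\nu-1)^{-1/2}.$$
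This proves (22) and hence (b).

#### 3.4.4 Complete sets of MUBs

Averaged over the ideal states $\psi$ of a complete set of MUBs, $\psi(P)^2$ equals $1/(d+1)$ for each $P\ne\mathbb 1$. If the circuit for a basis has a simple qubit, each ideal state of that basis has a pure marginal on at most two qubits, so $A_1+A_2\ge1$. At most a fraction $(D_1+D_2)/(d+1)$ of the bases can be of this kind.

By Result 3, the mass of $G$ is at most $e^{-\gamma n}+(D_1+D_2)/(d+1)$. By (20) and Cauchy–Schwarz, the risk is at least $b^n(1-H(0))^2$ divided by this mass. Since $R_n=O(b^n)$, this proves (d).

### 3.5 Trace norm (Result 5)

The upper bound follows from $\|\hat\rho-\rho\|_1^2\le\ell$, Results 1 and 4, and Markov's inequality.

The lower bound uses only (4). That inequality also holds for fully separable POVMs, because pure product states saturate it and its left side is convex in the outcome state.

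**The prior.** Take the coefficients $\rho(P)$ to be independent centered Gaussians with variances
$$v_P=\frac{\omega^2\,y^{|P|}}{(1+3y)^n-1},\qquad\text{so that}\qquad\sum_{P\neq\mathbb 1}v_P=\omega^2 .$$
As in Ref. [4], we control $\|X\|$ using the work of Bandeira, Boedihardjo and van Handel [17]. They prove that a centered self-adjoint Gaussian $d\times d$ matrix satisfies
$$\mathbb E\|X\|=O\big(\|\mathbb EX^2\|^{1/2}+\|\mathrm{Cov}X\|^{1/2}(\ln d)^{3/2}\big)$$
with a universal constant, where $\mathrm{Cov}X$ is the covariance matrix of the entries. In our case $\mathbb EX^2=\omega^2\mathbb 1$. Since $1\le y\le3$, we also have $\|\mathrm{Cov}X\|=d\max_Pv_P\le\frac43\omega^2(3/5)^n$. Hence $\mathbb E\|X\|\le K_0\omega$ for a universal $K_0\ge1$.

Let $\chi$ equal $1$ up to $2K_0\omega$, vanish beyond $4K_0\omega$, and be linear in between. Multiply the Gaussian density by $\chi(\|X\|)^2$ and normalize it. By Markov's inequality, the normalizing constant is at least $\frac12$. Since $\|X\|$ is $1$-Lipschitz in each coefficient, this prior has
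$$J_P\le16\Big(\frac1{4v_P}+\frac1{4K_0^2\omega^2}\Big)\le\frac8{v_P}.$$

Assume $4K_0\omega\le\frac12$. By (4), $\sum_Pv_P^2\bar F_{PP}\le\omega^4/L_n(z)$. Equation (13) and Cauchy–Schwarz give
$$\mathbb E\ell\ge\frac{\omega^4}{2N\omega^4/L_n(z)+8\omega^2}\ge\frac{\omega^2}{10}\qquad\text{whenever } N\le\frac{L_n(z)}{\omega^2}.\tag{23}$$

**From squared loss to trace norm.** Suppose that a scheme with $N_0$ copies has error at most $\epsilon$ with probability $2/3$. Repeat it $T$ times, and select an output that lies within $2\epsilon$ of more than half of the outputs, if there is one. For a sufficiently large universal $T$, the error is at most $3\epsilon$ except with probability $1/(1600K_0^2)$.

Replace the output by the state nearest to it in trace norm among those with $\|X\|\le4K_0\omega$. On the support of the prior, this at most doubles the error and ensures $d\|\hat\rho-\rho\|\le8K_0\omega$. Thus $\ell\le8K_0\omega\|\hat\rho-\rho\|_1$ and $\ell\le64K_0^2\omega^2$.

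Choose $\omega=1000K_0\epsilon$, which is allowed for $\epsilon\le\epsilon_0=1/(8000K_0^2)$. Then
$$\mathbb E\ell\le48K_0\omega\epsilon+0.04\,\omega^2=0.088\,\omega^2 .$$
By (23), $TN_0>L_n(z)/\omega^2$. Since $L_n(z)\ge b^n/2$, this gives $N_0=\Omega(b^n/\epsilon^2)$.

## 4 Conclusions and Overview

For two qubits, we have found the exact optimum over all measurement schemes for each gate and noise model of Ref. [6]. For $n$ qubits with a fixed depolarizing gate error, we have found the asymptotically exact mean squared error, and the copy complexity in trace norm up to a constant. The base of the exponential rises continuously from $8$ to $10$ as the gate fidelity falls from $1$ to about $0.729$. A single layer of gates attains this base throughout.

Several questions remain open. We have not identified the best quorum when exactly five settings must be used. Our figures of merit do not include the average infidelity. The many-qubit results assume a known, fixed error per gate and no ancillas, and the pairing scheme needs gates between arbitrary pairs. The lower bounds remain valid under restricted connectivity, but need not be attained there. It would also be useful to find the exact base when the error grows with the interaction time, or when ancillas allow error correction inside the measurement.
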